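\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Algebraic independence of generic Painlev\'e transcendents via formal solutions: $P_{III}$ and $P_{VI}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give an elementary and self-contained proof of Nagloo's theorem that $n$ distinct solutions of a generic third or sixth Painlev\'e equation generate a differential field of transcendence degree $2n$ over $\C(t)$. Any relation would make the linearized equations along two formal solutions isomorphic, and their leading terms rule this out. The proof uses no model theory, no B\"acklund transformations and no classification of Riccati or algebraic solutions.
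\end{abstract}
\maketitle

\section{Introduction}

Nagloo and Pillay \cite{NagPil} conjectured that distinct solutions $y_1,\ldots,y_n$ of a generic Painlev\'e equation always satisfy
\[tr.deg_{\C(t)}\C(t)(y_1,y_1',\ldots,y_n,y_n')=2n.\]
We are concerned with the two families
\begin{equation*}
\begin{split}
P_{III}:\quad y''={}&\frac{1}{y}(y')^2-\frac{1}{t}y'+\frac{1}{t}(\alpha y^2+\beta)+\gamma y^3+\frac{\delta}{y},\\
P_{VI}:\quad y''={}&\frac{1}{2}\left(\frac{1}{y}+\frac{1}{y-1}+\frac{1}{y-t}\right)(y')^2-\left(\frac{1}{t}+\frac{1}{t-1}+\frac{1}{y-t}\right)y'\\
&+\frac{y(y-1)(y-t)}{t^2(t-1)^2}\left(\alpha+\beta\frac{t}{y^2}+\gamma\frac{t-1}{(y-1)^2}+\delta\frac{t(t-1)}{(y-t)^2}\right).
\end{split}
\end{equation*}
Such an equation is called generic when the complex numbers $\alpha,\beta,\gamma,\delta$ are algebraically independent over $\Q$.

The case of $P_I$ is a theorem of Nishioka \cite{Nishioka}, and those of $P_{II}$, $P_{IV}$ and $P_V$ are due to Nagloo and Pillay \cite{NagPil1}. Nagloo \cite{Nagloo} settled $P_{III}$ and $P_{VI}$. He starts from two known facts about a single solution, namely irreducibility and the absence of algebraic solutions. He reduces to $n=2$ by geometric triviality, which was obtained in \cite{NagPil} from the trichotomy theorem for differentially closed fields. He then specializes the parameters and concludes using the Riccati subvarieties, the B\"acklund transformations and an independence theorem for Riccati equations. Freitag and Nagloo \cite[Section 2]{FN} give a variant through the three-solution theorem of \cite{FJM}. This route too depends on the trichotomy and on the classification of special solutions.

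Here we deduce the theorem directly from the two facts about a single solution, for both families and all $n$ at once. We also include short proofs of those two facts, so that no result about the Painlev\'e equations is assumed. Beyond basic field theory, we use only Puiseux's theorem and the residue theorem on a curve.

The idea is easily described for $P_{III}$. Let $G(y)$ be the part of the right-hand side that does not contain $y'$. Generic parameters behave like indeterminates, so we may divide all of them by $\eps^2$, where $\eps$ is a new constant. The equation then has exactly four solutions in the field of Puiseux series in $\eps$, one starting at each zero of $G$. Now take a shortest relation among solutions $y_1,\ldots,y_n$. There are two steps. (i) Since the Puiseux field is algebraically closed, we may take $y_1$ and $y_2$ to be two of these four series. (ii) Differentiating the relation gives an isomorphism between the linearized equations along $y_1$ and $y_2$. To leading order these equations are $\eps^2\xi''=G_y(r)\xi$, for two different zeros $r$ of $G$. So $G$ has the same slope at two of its zeros, and one checks that it does not.

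Several ingredients have precedents. Moving a relation to a distinguished solution is the strategy of \cite{NagPil1} and \cite{Nagloo}. The closest work to step (i) is that of Eagles and Nagloo \cite{EN}, who exploit the fact that $P_{II}$ has just three Puiseux solutions at $t=\infty$; they combine it with geometric triviality and Nishioka's normal form. Our series are essentially the $0$-parameter solutions of Kawai and Takei \cite{KT}. Linearization at a particular solution is used for related purposes by Jaoui \cite{Jaoui} and, along formal Painlev\'e solutions, by Nogueira and Reis \cite{NR}. The local expansions in Section 3 are of the classical kind used in \cite{Nishioka} and \cite{Nagloo}.

Section 2 determines the formal solutions. Section 3 reproves the two known facts, and a reader who grants them, as \cite{Nagloo} does, needs only their statements. The theorem is proved in Section 4.

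\section{A finiteness result for formal solutions}

Fix a generic $P_{III}$ or $P_{VI}$, and put $k=\Q(\alpha,\beta,\gamma,\delta)$ and $K=k(t)$. We write the equation as
\[y''=f(y,y')=A(y)(y')^2+B(y)y'+G(y),\]
where $A,B\in\Q(t)(y)$ and $G$ is a linear form in the parameters. Its set of singular values is $S=\{0,\infty\}$ for $P_{III}$ and $S=\{0,1,t,\infty\}$ for $P_{VI}$. These are exactly the poles of $G$. A \emph{solution} is an element $y\notin S$ of any differential field extension of $K$ that satisfies the equation. We write $F\gen{y}$ for the differential field generated by $y$ over $F$, and use subscripts for partial derivatives. Derivations extend uniquely to algebraic extensions. Hence a differential embedding of $F$ in an algebraically closed differential field extends to a differential embedding of $F^{alg}$.

For $s\in S$, put $w=y-s$, or $w=1/y$ if $s=\infty$. By direct substitution the equation becomes
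\begin{equation}\label{local}
ww''=\kappa\left((w')^2-\rho^2\right)+wQ(w,w').
\end{equation}
Here $Q$ is affine in the parameters and is a polynomial of degree at most $2$ in $w'$. Its coefficients are rational in $(t,w)$ and regular at $(t_0,0)$ for every $t_0\in\C\setminus\{0,1\}$. For $P_{III}$ we have $\kappa=1$ and
\[
\begin{array}{lll}
s=0:&\rho^2=-\delta,\quad&Q=(\beta-w'+\alpha w^2)/t+\gamma w^3,\\[3pt]
s=\infty:\quad&\rho^2=\gamma,&Q=(-\alpha-w'-\beta w^2)/t-\delta w^3.
\end{array}
\]
For $P_{VI}$ we have $\kappa=\frac12$ and, for $s=0,1,t,\infty$ respectively,
\[\rho^2=\frac{-2\beta}{(t-1)^2},\qquad\frac{2\gamma}{t^2},\qquad 1-2\delta,\qquad\frac{2\alpha}{t^2(t-1)^2}.\]
For $s\notin S$ and $w=y-s$, equation \eqref{local} holds with $\kappa=0$ and $Q=f(s+w,s'+w')-s''$.

Let $\Pu=\bigcup_{e\geq1}K^{alg}((\eps^{1/e}))$ be the field of Puiseux series, which is algebraically closed. Limits and the symbol $\sim$ will always refer to leading terms of formal series. We differentiate elements of $\Pu$ coefficientwise, so that $\eps'=0$ and differentiation never lowers the order in $\eps$. Since the parameters are algebraically independent, there is a differential embedding
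\[\iota:K\to\Pu,\qquad t\mapsto t,\qquad(\alpha,\beta,\gamma,\delta)\mapsto\eps^{-2}(\alpha,\beta,\gamma,\delta).\]
A \emph{formal solution} is a solution in $\Pu$, regarded as an extension of $K$ through $\iota$. In other words, it satisfies
\begin{equation}\label{formal}
G(y)=\eps^2\left(y''-A(y)(y')^2-B(y)y'\right).
\end{equation}

\begin{prop}\label{finite}
Each zero of $G$ in $K^{alg}$ is the limit as $\eps\to0$ of exactly one formal solution, and there are no other formal solutions.
\end{prop}

\begin{lem}\label{slopes}
The zeros $r_1,\ldots,r_m$ of $G$ are simple and conjugate over $K$, and the slopes $g_i=G_y(r_i)$ are pairwise distinct.
\end{lem}

\begin{proof}
The numerator of $G$ has the form $\alpha U+V$, with $U$ and $V$ coprime in $\Q(\beta,\gamma,\delta,t)[y]$. By Gauss's lemma it is irreducible over $K$, so its zeros are simple and conjugate. It therefore suffices to find one slope that differs from all the others. By genericity we may multiply some parameters by an indeterminate $\eta$, and expand the zeros as $\eta\to0$.

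\smallskip\noindent\emph{The family $P_{III}$.} Replace $\gamma$ by $\eta\gamma$. The numerator becomes $\eta\gamma ty^4+\alpha y^3+\beta y+\delta t$. Three zeros tend to the roots of $\alpha y^3+\beta y+\delta t$ and have bounded slope. The fourth is $\sim-\alpha/(\eta\gamma t)$, and its slope is $\sim\alpha^2/(\eta\gamma t^2)$.

\smallskip\noindent\emph{The family $P_{VI}$.} Replace $(\gamma,\delta)$ by $(\eta\gamma,\eta\delta)$. Then
\[t^2(t-1)^2G=R(y)\left(\phi(y)+\frac{\eta c_1}{(y-1)^2}+\frac{\eta c_t}{(y-t)^2}\right),\]
where $R=y(y-1)(y-t)$, $\phi=\alpha+\beta t/y^2$, $c_1=\gamma(t-1)$ and $c_t=\delta t(t-1)$. Four zeros are of the form $s+h$, with $s\in\{1,t\}$ and $h\sim\pm\sqrt{-\eta c_s/\phi(s)}$. At these, $t^2(t-1)^2G_y$ tends to $2R_y(s)\phi(s)\in K$. The other two zeros tend to $\pm r$, where $r^2=-\beta t/\alpha$, and there the limits are $2\alpha\left(r^2+t\mp(1+t)r\right)$. These two values are distinct, and they lie outside $K$ because $r$ does.
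\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $y$ be a formal solution, with limit $s\in K^{alg}\cup\{\infty\}$. Suppose $s\in S$, so that $w$, $w'$ and $w''$ tend to $0$. Apply $\iota$ to the coefficients of \eqref{local} and multiply by $\eps^2$. Every term then tends to $0$ except $\kappa\eps^2\iota(\rho^2)$, which is absurd. So $s\notin S$, and \eqref{formal} gives $G(s)=0$.

Conversely, substitute $r_i+\sum_{j\geq1}a_j\eps^{2j}$ in \eqref{formal}. The coefficient of $\eps^{2j}$ expresses $g_ia_j$ in terms of the earlier coefficients and their derivatives. Since $g_i\neq0$, this produces a solution. If two solutions with limit $r_i$ differed by a series of order $\nu$, the left sides of \eqref{formal} would differ in order $\nu$ and the right sides in order at least $\nu+2$. This proves uniqueness.
\end{proof}

We denote by $z_i$ the formal solution with limit $r_i$.

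\section{Transcendence of a single solution}

Both results of this section are known. The first is the irreducibility theorem of Umemura and Watanabe \cite{UW} for $P_{III}$ and of Watanabe \cite{Watanabe} for $P_{VI}$. The second follows from the classifications in \cite{Murata} and \cite{LT}. For generic parameters they have the following direct proofs.

\begin{prop}\label{irred}
Let $F\supseteq K$ be a differential field and $y$ a solution in an extension of $F$. Then $tr.deg_FF\gen{y}$ is $0$ or $2$.
\end{prop}

\begin{proof}
We may assume that $F$ is algebraically closed. Suppose that $y\notin F$ and that $F(y,y')$ has finite degree $d$ over $F(y)$. Consider a place of $F(y,y')/F$ above $y=s\in F\cup\{\infty\}$, with ramification index $e$. It embeds this field in $F((w^{1/e}))$, and the derivation is given by
\[\Big(\sum c_\nu w^\nu\Big)'=\sum c_\nu'w^\nu+w'\sum\nu c_\nu w^{\nu-1},\]
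since this is so on $F(w)$. If $w'\sim cw^\nu$ with $\nu<0$, the terms in $w^{2\nu}$ of \eqref{local} give $\nu=\kappa\geq0$. So $w'$ has no pole at the place. When $s\in S$, it then follows from \eqref{local} that $w'$ takes a value $\sigma=\pm\rho$ there. In each family we now sum the residues of a differential which is regular at the places with $s\notin S$.

\smallskip\noindent\emph{The family $P_{III}$.} Take $ty'\,dy/y^2$, which equals $tw'\,dw/w^2$ for both $s\in S$. If $w'-\sigma\sim cw^\nu$ with $0<\nu<1$, then \eqref{local} gives $\nu\sigma c=2\sigma c$, which is impossible. So $w'=\sigma+cw+o(w)$ for some $c\in F$. The terms in $w$ give $tc=1-\beta/\sigma$ at $s=0$ and $tc=1+\alpha/\sigma$ at $s=\infty$. The residue is $e\cdot tc$, and the indices $e$ above each $s$ add up to $d$. Hence
\[2d+n_0\frac{\beta}{\sqrt{-\delta}}+n_\infty\frac{\alpha}{\sqrt{\gamma}}=0\qquad\text{with }n_s\in\Z.\]

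\smallskip\noindent\emph{The family $P_{VI}$.} Take $t(t-1)y'\,dy/\big(y(y-1)(y-t)\big)$. Its residues above $0,1,t,\infty$ are respectively $\pm e\sqrt{-2\beta}$, $\pm e\sqrt{2\gamma}$, $e(1\pm\sqrt{1-2\delta})$ and $\pm e\sqrt{2\alpha}$. Hence
\[d+n_0\sqrt{-2\beta}+n_1\sqrt{2\gamma}+n_t\sqrt{1-2\delta}+n_\infty\sqrt{2\alpha}=0\qquad\text{with }n_s\in\Z.\]

Since $d>0$, either relation contradicts genericity.
\end{proof}

\begin{prop}\label{noalg}
There is no solution in $K^{alg}$.
\end{prop}

The reason is that solutions do not branch at any $t_0\in\C\setminus\{0,1\}$, whereas the zeros of $G$ do. We detect the difference with a discriminant.

\begin{lem}\label{unbranched}
Let $t_0\in\C\setminus\{0,1\}$. A solution which is a Puiseux series over $\C$ in $x=t-t_0$ has only integer exponents.
\end{lem}

\begin{proof}
Let $s$ be the element of $S$ with the same value as $y$ at $t_0$ if there is one, and let $s=y(t_0)$ otherwise. Then $w$ tends to $0$, and the coefficients of $Q$ are regular at $(t_0,0)$. If $w\sim cx^\nu$ with $0<\nu<1$, the leading terms of \eqref{local} give $\nu-1=\kappa\nu\geq0$, which is false. So $w=cx+o(x)$ for some $c\in\C$.

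Suppose that $bx^\mu$, with $b\neq0$ and $\mu>1$, is the first term of $w$ with a nonintegral exponent. If $\kappa=0$, then $w''=Q$, and $x^{\mu-2}$ occurs on the left only. If $\kappa\neq0$, the constant terms of \eqref{local} give $c^2=\rho^2(t_0)\neq0$, and the terms in $x^{\mu-1}$ give $\mu(\mu-1)bc=2\kappa\mu bc$. Then $\mu=1+2\kappa$ is an integer, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noalg}]
Extend $\iota$ to $K^{alg}$. If there is an algebraic solution, then some $z_i$ is algebraic over $\iota(K)$. The group $\mathrm{Gal}(K^{alg}/K)$, acting on the coefficients of $\Pu$, fixes $\iota(K)$ and permutes the $z_i$ transitively. So the solutions in $K^{alg}$ are exactly $y_i=\iota^{-1}(z_i)$ for $1\leq i\leq m$. It follows that $\Delta=\prod_{i<j}(y_i-y_j)^2$ lies in $K^*$. By Lemma \ref{unbranched} it has even order at every $t_0\in\C\setminus\{0,1\}$, so it has the form
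\begin{equation}\label{square}
c\,t^a(t-1)^bu^2,\qquad c\in k^*,\quad a,b\in\Z,\quad u\in K^*.
\end{equation}
This form is preserved if we multiply the parameters by powers of an indeterminate and take the leading coefficient. Doing so with $\iota$, we see that $\Delta_0=\prod_{i<j}(r_i-r_j)^2$ has the form \eqref{square}. So does the leading coefficient in $\eta$ of $\Delta_0$, after the substitution made in the proof of Lemma \ref{slopes}. By the expansions given there, that coefficient is, up to a square in $K^*$ and a factor in $k^*$,
\[4\beta^3+27\alpha\delta^2t^2\quad\text{for }P_{III},\qquad\qquad\frac{r^2c_1c_t}{(\alpha+\beta t)(\alpha+\beta/t)}\quad\text{for }P_{VI}.\]
The first is the discriminant of the cubic, and the second comes from the differences within the three pairs of zeros. Each has a simple zero or pole in $\C\setminus\{0,1\}$, a contradiction.
\end{proof}

\section{Algebraic independence of generic $P_{III}$ and $P_{VI}$}

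From here on the two families need not be distinguished. We first record a standard consequence of irreducibility, known in model theory as orthogonality to the constants.

\begin{lem}\label{descent}
Let $F\supseteq K$ be a differential field and let $L=F\gen{y_1,\ldots,y_n}^{alg}$, where the $y_i$ are solutions.
\begin{enumerate}
\item Every constant of $L$ is algebraic over $F$.
\item If a vector $u$ over $L$ satisfies $u'=Nu$ for a square matrix $N$ over $F$, then its entries are algebraic over $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction we may assume $n=1$. If a constant $c\in L$ is transcendental over $F$, then $tr.deg_FL=2$ by Proposition \ref{irred}. But then $F(c)\gen{y_1}$ has transcendence degree $1$ over the differential field $F(c)$, against the same proposition.

(2) Let $W$ be a square matrix of indeterminates over $L$, and extend the derivation to $L(W)$ by $W'=NW$. The entries of $W^{-1}u$ are constants, so they are algebraic over $F(W)$ by (1). Hence so are the entries of $u$. As these lie in $L$, and $W$ consists of indeterminates over $L$, they are algebraic over $F$.
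\end{proof}

\begin{thm}[Nagloo \cite{Nagloo}]\label{main}
Let $y_1,\ldots,y_n$ be distinct solutions of a generic $P_{III}$ or $P_{VI}$ in a differential field extension of $\C(t)$. Then $tr.deg_{\C(t)}\C(t)(y_1,y_1',\ldots,y_n,y_n')=2n$.
\end{thm}

\begin{proof}
By Lemma \ref{descent}(1), applied to one constant at a time, a transcendence basis of $\C$ over $k$ remains algebraically independent over $K\gen{y_1,\ldots,y_n}$. So it suffices to prove the statement with $K$ in place of $\C(t)$.

Suppose it fails, and choose a counterexample $y_1,\ldots,y_n$, in any differential extension of $K$, with $n$ least. By Propositions \ref{irred} and \ref{noalg}, $n\geq2$. By minimality, fewer than $n$ distinct solutions are always algebraically independent over $K$, together with their first derivatives. By Proposition \ref{irred}, each $y_i$ is therefore algebraic over the differential field generated over $K$ by the others. Put
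\[E=K\gen{y_1,y_2}^{alg},\qquad F=K\gen{y_3,\ldots,y_n},\qquad L=K\gen{y_1,\ldots,y_n}^{alg}.\]

\noindent{\bf Claim 1:} The map $\iota$ extends to a differential embedding $E\to\Pu$.

\noindent\emph{Proof:} If $n\geq3$, both $(y_1,y_1',y_2,y_2')$ and $(z_1,z_1',z_2,z_2')$ are algebraically independent, over $K$ and $\iota(K)$ respectively. Sending the first tuple to the second gives a differential embedding of $K\gen{y_1,y_2}$, which extends to $E$ because $\Pu$ is algebraically closed. If $n=2$, then $E=K\gen{y_1}^{alg}$, and we do the same with $(y_1,y_1')\mapsto(z_1,z_1')$.

\medskip
By Proposition \ref{finite}, the images of $y_1$ and $y_2$ are two of the $z_i$. After renumbering, they are $z_1$ and $z_2$. The linearized equation along $y_i$ has the matrix
\[M_i=\begin{pmatrix}0&1\\f_y(y_i,y_i')&f_{y'}(y_i,y_i')\end{pmatrix}.\]

\noindent{\bf Claim 2:} There is a nonzero $2\times2$ matrix $J$ over $E$ with $J'=M_2J-JM_1$.

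\noindent\emph{Proof:} Both $(y_1,y_1')$ and $(y_2,y_2')$ are transcendence bases of $L$ over $F$. Let $\partial_1,\partial_2$ be the $F$-derivations $\partial/\partial y_1$, $\partial/\partial y_1'$ of $L$, and let
\[J=\begin{pmatrix}\partial_1y_2&\partial_2y_2\\\partial_1y_2'&\partial_2y_2'\end{pmatrix}.\]
It is nonzero because $y_2$ is transcendental over $F$. For $h\in L$ we have
\[\partial_j(h')-(\partial_jh)'=(M_1)_{1j}\,\partial_1h+(M_1)_{2j}\,\partial_2h,\]
since the two sides are $F$-derivations in $h$ which agree on $y_1$ and $y_1'$. Taking $h=y_2$ and $h=y_2'$ gives $M_2J-J'=JM_1$. This is a linear system over $E$ for the four entries of $J$. By Lemma \ref{descent}(2) with base field $E$, the entries lie in $E$.

\medskip
Now map this equation into $\Pu$ by Claim 1, and conjugate it by the constant matrix $T=\mathrm{diag}(1,\eps)$. Writing $\tilde J=T\iota(J)T^{-1}$ and $\tilde M_i=\eps T\iota(M_i)T^{-1}$, we obtain
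\[\eps\tilde J'=\tilde M_2\tilde J-\tilde J\tilde M_1.\]
Since $\iota$ turns $f$ into $A(y)(y')^2+B(y)y'+\eps^{-2}G(y)$, as $\eps\to0$ we have
\[\tilde M_i\longrightarrow N_i=\begin{pmatrix}0&1\\g_i&0\end{pmatrix},\qquad\text{and}\qquad N_i^2=g_iI.\]
Let $J_0\neq0$ be the coefficient of the lowest power of $\eps$ in $\tilde J$. That power does not occur in $\eps\tilde J'$, so $N_2J_0=J_0N_1$. Therefore
\[g_2J_0=N_2^2J_0=J_0N_1^2=g_1J_0.\]
Thus $g_1=g_2$, which contradicts Lemma \ref{slopes}.
\end{proof}

\begin{rem}
In \cite{Nagloo} the result is also stated for the Hamiltonian systems $S_{III}(v_1,v_2)$ and $S_{VI}$ with generic parameters. These versions follow from Theorem \ref{main}. In both systems the first equation excludes $y\in S$ and determines the momentum from $y$ and $y'$. For $S_{VI}$, the coordinate $y$ solves a generic $P_{VI}$. For $S_{III}(v_1,v_2)$, the function $Y(t)=y(t^2)/t$ solves $P_{III}$ with parameters $(4v_2,4-4v_1,4,-4)$. Then $Y(\lambda t)/\mu$ solves $P_{III}$ with parameters
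\[\left(4v_2\lambda\mu,\ (4-4v_1)\lambda/\mu,\ 4\lambda^2\mu^2,\ -4\lambda^2/\mu^2\right),\]
which are generic when $\lambda,\mu\in\C$ are algebraically independent over $\Q(v_1,v_2)$. These changes of variable do not affect transcendence degrees over $\C(t)$.
\end{rem}

\end{document}
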